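# A Short Proof of the Answerability Theorem for Result-Bounded Data Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A result-bounded access method returns only a limited number of the tuples that match a lookup. Amarilli and Benedikt showed how such bounds can be simplified under common classes of integrity constraints, and studied the complexity of deciding whether a query can be answered through these methods. We give a short proof of their classification. Its hardest part, the NP bound for inclusion dependencies of bounded width, follows from one inference rule and one explicit model, with no normalization of chase proofs. Our arguments also answer their questions on which simplifications hold when inclusion and functional dependencies are combined.

## 1. Introduction

Many data sources can only be read through lookups: one supplies values for some attributes and receives matching tuples. A query is *answerable* if some fixed plan of lookups always returns exactly its answers.

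**Example 1.1.** A library has relations $\mathit{Book}(\mathit{isbn},\mathit{title})$ and $\mathit{Stock}(\mathit{isbn},\mathit{shelf})$, and every book is in stock. One method lists $\mathit{Stock}$, and another looks up a book by its ISBN. To obtain all titles, we list the stock and look up each ISBN.

A method with a *result bound* may truncate its output in an arbitrary way.

**Example 1.2.** If the listing of $\mathit{Stock}$ stops after 50 tuples, no plan finds all titles. We can still tell whether the stock is empty.

Amarilli and Benedikt [AB22] studied three ways to simplify a bounded method. The *existence-check simplification* only reports whether a match exists. The *FD simplification* returns the attributes that are functionally determined by the input. The *choice simplification* returns a single match. Their main results form the following theorem.

**Theorem 1.3** ([AB22]). *For each class of constraints in Table 1, a conjunctive query is answerable by a monotone plan in a schema with result bounds if and only if it is so answerable in the listed simplification. Deciding this has the listed complexity.*

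**Table 1.** The classification.

| Constraints | Simplification | Complexity | Proved in |
|---|---|---|---|
| IDs | Existence-check | EXPTIME-complete | Thms 5.2, 6.1 |
| Bounded-width IDs | Existence-check | NP-complete | Thms 5.2, 6.1 |
| FDs | FD | NP-complete | Thms 5.2, 6.1 |
| UIDs and FDs | Choice | NP-hard, in 2EXPTIME | Thms 6.1, 7.2, Prop. A.1 |
| Equality-free FO | Choice | Undecidable | Thm 7.2, Prop. 8.2 |
| Frontier-guarded TGDs | Choice | 2EXPTIME-complete | Thms 7.2, 8.1 |

We reprove the whole theorem. First (Section 4), we characterize answerability by a condition on pairs of instances, using only compactness. Second (Section 5), one construction gives the existence-check and FD simplifications and also removes the FDs from the decision problem.

Third (Section 6), we prove the NP bound [AB22, Theorem 6.4], which is where most of the saving lies. The difficulty is that a value may become accessible because of a fact far below it in the chase. The known proof handles this by repeatedly reorganizing chase proofs. We instead label the chase once, from the top down, and check that adjacent labels agree. The labelled chase is then itself a model, so there are no proofs to reorganize.

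Sections 7 and 8 treat the choice simplification, using an infinite power of an instance.

These arguments also give three results that were left open in [AB22, Section 10]:

- Choice simplification holds for all tuple-generating and equality-generating dependencies, and so for IDs with FDs.
- FD simplification fails for IDs with FDs.
- For UIDs with FDs whose determinants are non-empty, FD simplification holds and answerability is NP-complete.

## 2. Related Work

The closest work is [AB22] and its conference version [AB18]. The NP proof in [AB22] has five stages: a downward-free normal form for the chase, a saturation procedure proved complete by induction on normalized proofs, a shortcut chase, a translation into IDs, and an extension of the theorem of Johnson and Klug [JK84] to bounded semi-width. It is then adapted to result bounds. The only later proof that we know [AB26] covers more general guarded rules and keeps these stages.

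Our rules and labels correspond to the derived axioms and annotated relations of [AB22], which build on the linearization of [GMP14]. What changes is the correctness argument. Our one inference rule has the form of the pullback rule for FDs and IDs [Mit83], and reading a model off a saturated set of rules is familiar from description logics [BBL05]. Compressing a match to its branching nodes comes from the analysis of linear rules [JK84, GMP15], and is also used in [AB22]. We check the compressed paths by graph search.

The link between plans and determinacy is due to [DLN07, NSV10, BLCT16]. It was extended to result bounds in [AB22] by reduction to a theorem proved by interpolation. We use the standard compactness argument for preservation theorems instead. Related uses of certain answers and homomorphisms for views appear in [FSS15, BKOR20].

Copying facts and then chasing is the blow-up technique of [AB22], and the equality-free case of Theorem 7.2 uses their construction unchanged. Separating FDs from IDs goes back to [JK84, CLR03]. Products [Fag82] and Boolean powers [BS81] are classical, but we have not seen them applied to result bounds.

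## 3. Preliminaries

**Data and queries.** An *instance* $I$ is a finite or infinite set of facts over a finite signature, and $\mathrm{Adom}(I)$ is the set of its values. Constants may denote any values, not necessarily distinct ones. We write $F[i]$ for the value of a fact $F$ at position $i$, and $F[P]$ for the set of its values at a set $P$ of positions.

The *canonical database* $D$ of a constant-free conjunctive query (CQ) $Q(\vec x)$ is its set of atoms. The answers $Q(I)$ are the tuples $g(\vec x)$, for $g$ a homomorphism from $D$ to $I$. The tuple $\vec x$ may have repetitions.

**Integrity constraints.** Constraints are constant-free first-order (FO) sentences under the active-domain semantics. A *tuple-generating dependency* (TGD) has the form $\forall\vec x\,(\phi\to\exists\vec y\,\psi)$, with $\phi$ and $\psi$ conjunctions of atoms. It is *frontier-guarded* if one atom of $\phi$ contains all variables shared with $\psi$. An *equality-generating dependency* (EGD) has an equality as its conclusion instead. A *functional dependency* (FD) $P\to j$ on $R$ is the EGD saying that $R$-facts which agree on the *determinant* $P$ agree on $j$.

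An *inclusion dependency* (ID) from $R$ to $S$ is given by a partial injection $\delta$ from the positions of $R$ to those of $S$. It says that each $R$-fact $F$ has a *witness*, that is, an $S$-fact $G$ with $G[\delta(i)]=F[i]$ for all $i\in\mathrm{dom}\,\delta$. Its *width* is $|\mathrm{dom}\,\delta|$, and a UID is an ID of width 1. We write $\delta F$ for a witness with distinct fresh values at all other positions. Fresh always means not used anywhere before.

**Access model.** A *schema* has a signature, constraints $\Sigma$, and *methods*. A *model* is an instance satisfying $\Sigma$. A method $m$ has a relation, a set $\mathrm{In}(m)$ of input positions, and possibly a bound $k\ge1$. (Methods with bound 0 can be deleted.)

An *access* is a method together with a binding of its input positions to values. Let $M$ be the set of facts that match it. If the method is unbounded, the only *valid output* is $M$. Otherwise, the valid outputs are the subsets of $M$ of size $\min(k,|M|)$. An *access selection* fixes a valid output for each access.

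**Plans and answerability.** A *monotone plan* is a finite sequence of commands that create tables, one of which is returned. A command either accesses a method with every tuple of an earlier table and collects the outputs, or evaluates an expression over earlier tables. Expressions use product, union, projection, and selection by equality or inequality with a position or a constant. They may also use empty tables and the table holding the empty tuple.

A CQ $Q$ is *answerable* if some monotone plan returns $Q(I)$ on every model $I$, under every access selection.

**The chase.** Let $\Sigma_{\mathrm{ID}}$ be the set of IDs in $\Sigma$. For a countable instance $B$, we form $\mathrm{chase}(B)$ by repeatedly adding $\delta F$ when a fact $F$ has no witness for an ID $\delta$, in a fair order. The result satisfies $\Sigma_{\mathrm{ID}}$. A homomorphism into an instance satisfying $\Sigma_{\mathrm{ID}}$ extends along each step: send $\delta F$ to a witness for the image of $F$. We call this *following witnesses*.

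Call $\Sigma$ *basic* if it consists of IDs, or of FDs, or of UIDs and FDs with non-empty determinants.

**Lemma 3.1.** *If $\Sigma$ is basic and $B$ satisfies its FDs, then $\mathrm{chase}(B)$ is a model.*

*Proof.* Only the third case needs an argument. A fact added for a UID agrees at no position with an earlier fact of its relation: one position holds a value that was missing there, and the others hold fresh values. ∎

## 4. Reducing to a Condition on Instances

We begin by removing plans from the problem. Following [AB22], call $A\subseteq I$ *access-valid* in $I$ if it contains a valid output for each access to $I$ whose binding lies in $\mathrm{Adom}(A)$. That is, $A$ contains all the matching facts, or at least $k$ of them if the method has bound $k$.

A *counterexample* for a constant-free CQ $Q$ is a triple $(I,J,A)$ where $I$ and $J$ are models, $A\subseteq I\cap J$ is access-valid in $I$, and $Q(I)\not\subseteq Q(J)$.

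**Theorem 4.1.** *Consider a schema with FO constraints. Let $Q$ be a CQ, and let $Q^\circ$ be $Q$ with its constants turned into free variables. Then $Q$ is answerable if and only if $Q^\circ$ has no counterexample.*

*Proof.* Suppose that a plan answers $Q$. Let $I,J$ be models, let $A\subseteq I\cap J$ be access-valid in $I$, and let $\vec a\in Q^\circ(I)$. Interpret the constants identically in $I$ and $J$, in accordance with $\vec a$. Choose a selection on $I$ that stays within $A$ on bindings from $\mathrm{Adom}(A)$. Each of these outputs extends to a valid output in $J$, and we choose a selection on $J$ accordingly. By induction on commands, each table of the run on $I$ has its values in $\mathrm{Adom}(A)$ and is contained in the same table of the run on $J$. Hence $\vec a\in Q^\circ(J)$.

Suppose now that there is no counterexample. Enumerate as $\phi_1,\phi_2,\dots$ the CQs with inequalities that are contained in $Q^\circ$ on all models. Let the plan $\Pi_n$ perform $n$ rounds of all accesses with the values seen so far, and then evaluate $\phi_1\vee\dots\vee\phi_n$ on the retrieved facts. It returns only answers of $Q^\circ$, and its output grows with $n$.

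Fix a model $I$, a selection, and $\vec a\in Q^\circ(I)$. The set $A$ of facts retrieved in some round is access-valid, so $\vec a$ is an answer in every model containing $A$. One such model is $I$ with the values outside $\mathrm{Adom}(A)$ replaced by fresh ones, so $\vec a$ lies in $\mathrm{Adom}(A)$. By compactness, finitely many facts of $A$, with the inequalities between their values, entail $Q^\circ(\vec a)$ under $\Sigma$. We may assume that these facts cover $\vec a$. They then form one of the $\phi_i$, so some $\Pi_n$ returns $\vec a$.

Finally, encode a selection by one new relation per method, holding the union of its outputs. Both "the selection is valid" and "$\Pi_n$ returns $\vec a$" are then FO. By compactness again, a single $n$ works for all models, selections and answers. Thus $\Pi_n$ answers $Q^\circ$. Selecting on the constants and projecting them away answers $Q$. ∎

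In particular, $Q$ and $Q^\circ$ are answerable in the same schemas. From now on, queries have no constants.

## 5. Simplifying Result Bounds under IDs and FDs

In this section and the next, $\Sigma$ is basic. We also assume that the canonical database $D$ of $Q(\vec x)$ satisfies the FDs. Merging variables achieves this in polynomial time without changing the answers on models.

**The simplifications.** For an unbounded method $m$, let $\mathrm{Out}(m)$ be the set of all positions of its relation. For a bounded method, let it be the set of positions $j$ such that $\Sigma$ implies $\mathrm{In}(m)\to j$. This is just the closure of $\mathrm{In}(m)$ under the FDs of $\Sigma$: two facts that agree exactly on that closure extend to a model, by Lemma 3.1.

The *FD simplification* replaces each bounded method $m$ on $R$ by an unbounded method, with the same inputs, on a new relation $R_m$. Two new IDs say that $R_m$ is the projection of $R$ on $\mathrm{Out}(m)$. The *existence-check simplification* projects on $\mathrm{In}(m)$ instead. The two coincide when $\Sigma$ consists of IDs.

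A *copy* of a fact $F$ for $m$ agrees with $F$ on $\mathrm{Out}(m)$ and has distinct fresh values elsewhere. If $\mathrm{Out}(m)$ contains all positions, the copy is $F$ itself.

**Lemma 5.1.** *Adding copies of facts to an instance preserves the FDs.*

*Proof.* Suppose that two distinct facts agree on the determinant of an FD $P\to j$. Neither has a fresh value on $P$. So if one is a copy for $m$, then $P\subseteq\mathrm{Out}(m)$, and hence $j\in\mathrm{Out}(m)$. Each fact thus agrees on $P\cup\{j\}$ with a fact of the original instance, where the FD holds. ∎

**Showing simplifiability.** A *transfer triple* $(I,J,X)$ consists of two instances satisfying $\Sigma_{\mathrm{ID}}$ and a set $X$ of values, such that for every method $m$ and every fact $F\in I$ of its relation:

> (T) If $F[\mathrm{In}(m)]\subseteq X$, then $F[\mathrm{Out}(m)]\subseteq X$ and $J$ has a fact of the same relation that agrees with $F$ on $\mathrm{Out}(m)$.

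The instances need not satisfy the FDs. Bounds and FDs enter only through the sets $\mathrm{Out}(m)$.

**Theorem 5.2.** *For basic constraints, the following are equivalent:*

1. *$Q$ is answerable.*
2. *$Q(I)\subseteq Q(J)$ for every transfer triple $(I,J,X)$.*
3. *$Q$ is answerable in the FD simplification.*

*Proof.* (2)⇒(3). Let $(I,J,A)$ be a counterexample in the FD simplification. Drop the relations $R_m$ from $I$ and $J$, and let $X=\mathrm{Adom}(A)$. If $F[\mathrm{In}(m)]\subseteq X$, then $F$ (for unbounded $m$) or its projection in $R_m$ (for bounded $m$) was in $A\subseteq J$. This gives (T), contradicting (2). We conclude by Theorem 4.1.

(3)⇒(1). Every model extends to a model of the simplification. The facts matching an access to a bounded method $m$ all agree on $\mathrm{Out}(m)$. So we can simulate an access to $R_m$ by calling $m$ and projecting.

(1)⇒(2). Let $(I,J,X)$ be a transfer triple and $g:D\to I$ a homomorphism. We must show that $g(\vec x)\in Q(J)$. Extend $g$ to the model $I_0=\mathrm{chase}(D)$. For each method $m$ and each fact $F\in I_0$ of its relation with $g(F[\mathrm{In}(m)])\subseteq X$, copy $F$ for $m$ infinitely many times. Let $N$ be the set of these copies, and put
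$$I_1=\mathrm{chase}(I_0\cup N),\qquad A=N\cup(I_1\setminus I_0),\qquad J_1=\mathrm{chase}(A).$$
By Lemmas 5.1 and 3.1, $I_1$ is a model. As $A\subseteq I_1$ satisfies the FDs, $J_1$ is a model too.

The facts of $I_0$ already have witnesses, so $A$ and $J_1$ grow from $N$ by adding facts of the form $\delta F$. This has two consequences.

(a) *Every value shared by $I_0$ and $A$ is mapped by $g$ into $X$.* Such a value occurs in a copy for some $m$ at a position of $\mathrm{Out}(m)$, so (T) applies.

(b) *The map $g$ extends to a map that is a homomorphism from $J_1$ to $J$.* Send each copy to the fact given by (T), and then follow witnesses.

We check that $A$ is access-valid in $I_1$. Take an access to $m$ with binding in $\mathrm{Adom}(A)$. Matching facts outside $I_0$ are in $A$. By (a), any matching fact $F\in I_0$ has been copied for $m$. If $\mathrm{Out}(m)$ contains all positions, then $F\in A$. Otherwise $m$ is bounded, and the copies of $F$ are infinitely many matching facts in $A$.

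As $\vec x\in Q(I_1)$, Theorem 4.1 gives $\vec x\in Q(J_1)$. By (b), $g(\vec x)\in Q(J)$. ∎

## 6. Complexity of Answerability under IDs and FDs

We now decide condition (2) of Theorem 5.2.

**Theorem 6.1.** *Answerability with result bounds is NP-complete for IDs of any fixed width, for FDs, and for UIDs with FDs whose determinants are non-empty. It is EXPTIME-complete for arbitrary IDs.*

Let $n$ be the size of the input, and let $w\ge1$ bound the width of the IDs.

### 6.1. Pulling methods back along IDs

A *rule* on a relation $R$ is a pair $P\Rightarrow P'$ of sets of its positions. A set $X$ of values *respects* the rule in $I$ if $F[P]\subseteq X$ implies $F[P']\subseteq X$ for all $R$-facts $F\in I$. A set $L$ of positions of $R$ is *closed* if $P\subseteq L$ implies $P'\subseteq L$ for all current rules on $R$. We write $L^+$ for the least closed superset of $L$.

Start with the rules $\mathrm{In}(m)\Rightarrow\mathrm{Out}(m)$. As long as one is missing, add a rule of the form
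$$P\;\Rightarrow\;\delta^{-1}\big(\delta(P)^+\big),\qquad\text{where }\delta\in\Sigma_{\mathrm{ID}}\text{ and }P\subseteq\mathrm{dom}\,\delta .$$
Both sides are subsets of $\mathrm{dom}\,\delta$, so at most $4^wn$ rules are added. From now on we use the final set of rules.

**Lemma 6.2.**

(a) *In a transfer triple $(I,J,X)$, the set $X$ respects all rules in $I$.*

(b) *Let $\delta$ be an ID from $R$, let $L$ be a closed set of positions of $R$, and let $i\in\mathrm{dom}\,\delta$. Then $i\in L$ if and only if $\delta(i)\in\delta(L)^+$.*

*Proof.* (a) The initial rules are respected by (T). For an added rule, let $F[P]\subseteq X$, and let $G\in I$ be a witness for $F$ and $\delta$. Then $G[\delta(P)]\subseteq X$, so $G[\delta(P)^+]\subseteq X$ by the earlier rules. The set $G[\delta(P)^+]$ contains $F[\delta^{-1}(\delta(P)^+)]$.

(b) The forward direction is trivial. For the converse, apply the rule for $\delta$ and $P=L\cap\mathrm{dom}\,\delta$. ∎

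### 6.2. A canonical transfer triple

Let $X_0$ be the least set of values that respects all rules in $D$. We build a forest in which each node carries a fact and a *label*. The label is either a closed set of positions, for an *ordinary* node, or the symbol $\top$, for a *visible* node.

- The roots are $(F,\{i: F[i]\in X_0\})$, for $F\in D$.
- An ordinary node $(F,L)$ has a child $(\delta F,\delta(L)^+)$ for each ID $\delta$ from its relation.
- An ordinary node $(F,L)$ also has a child $(F',\top)$ for each method $m$ on its relation with $\mathrm{In}(m)\subseteq L$, where $F'$ is a copy of $F$ for $m$.
- A visible node $(F,\top)$ has a child $(\delta F,\top)$ for each ID $\delta$ from its relation.

Let $C$ be the set of facts at ordinary nodes, and $V$ the set of facts at visible nodes.

**Proposition 6.3.** *$Q$ is answerable if and only if $\vec x\in Q(V)$.*

*Proof.* We use Theorem 5.2 in both directions.

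Suppose that $Q$ is answerable. Call an occurrence of a value in an ordinary node *marked* if its position belongs to the label. Occurrences in roots are marked exactly when the value is in $X_0$. By Lemma 6.2(b), an inherited occurrence is marked in the child exactly when it is marked in the parent. Every other occurrence is the first one of a fresh value. So each value is marked at all of its ordinary occurrences or at none.

Let $X$ be the set of marked values. If an ordinary node $(F,L)$ has $F[\mathrm{In}(m)]\subseteq X$, it follows that $\mathrm{In}(m)\subseteq L$. Then $\mathrm{Out}(m)\subseteq L$ because $L$ is closed, and $V$ contains a copy of $F$ for $m$. Both $C$ and $V$ satisfy the IDs, so $(C,V,X)$ is a transfer triple. Hence $\vec x\in Q(C)\subseteq Q(V)$.

Conversely, suppose that $\vec x\in Q(V)$. Take a transfer triple $(I,J,X)$ and a homomorphism $g:D\to I$. By Lemma 6.2(a), $g^{-1}(X)$ respects the rules in $D$, so $g(X_0)\subseteq X$. We extend $g$ down the forest, sending ordinary facts into $I$, marked values into $X$, and visible facts into $J$. For an ID edge we follow a witness, and Lemma 6.2(a) puts the newly marked values in $X$. For a copy edge we use (T). Hence $g(\vec x)\in Q(J)$. ∎

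**Example 6.4.** Take $Q(t)=\exists i\,\mathit{Book}(i,t)$ in Example 1.1. Pulling back the listing method gives the rule $\emptyset\Rightarrow\{\mathit{isbn}\}$ on $\mathit{Book}$. The root therefore has the visible child $\mathit{Book}(i,t)$, and $Q$ is answerable. With the bound of Example 1.2, the root has an empty label, and $V$ is a single $\mathit{Stock}$-fact on fresh values.

### 6.3. Finding a match

It remains to test whether $\vec x\in Q(V)$. Let $u$ be a labelled fact, and let $v$ be a strict descendant of $u$ in the tree grown from it as above. The *pattern of $v$ from $u$* consists of the label and the fact of $v$, with every value not occurring in $u$ replaced by a blank.

Each edge transports values along a partial injection of positions, and fills the other positions with distinct fresh values. So the blanks of a pattern stand for distinct values, and the pattern of a node determines the patterns of its children. Moreover, once a path has used an ID edge, at most $w$ positions are non-blank. Every path from $u$ uses an ID edge, unless it is a single copy edge. Since non-root nodes have at most $2^wn+1$ different labels, there are $n^{O(w)}$ patterns from $u$. A graph search lists them in time $n^{O(w)}$.

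A *certificate* is a list of labelled facts that starts with the roots and has at most $2|D|$ further items. Each further item is a pattern from some earlier item, with its blanks filled by distinct values not yet used in the list. We require that $\vec x$ be an answer to $Q$ on the visible items.

**Lemma 6.5.** *A certificate exists if and only if $\vec x\in Q(V)$.*

*Proof.* Given a certificate, we map its items homomorphically to nodes with the same labels, starting with the identity on the roots. Suppose that an item comes from a pattern reached from $u$ by some sequence of IDs and methods. The available edges depend only on the relation and the label, so we can follow the same sequence from the image of $u$. We map the item to the node reached. This is consistent on the values inherited from $u$, and the other values are new and distinct. Thus $\vec x\in Q(V)$.

Conversely, choose at most $|D|$ visible nodes that witness $\vec x\in Q(V)$. Close this set under least common ancestors within each tree, which at most doubles its size, and add the roots. List the chosen nodes with the roots first and ancestors before descendants.

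Let $v$ be a chosen non-root node, and $u$ its nearest chosen strict ancestor. A value of $v$ that is not in $u$ occurs only in the subtree of the child of $u$ leading to $v$. Every chosen node in that subtree is $v$ or a descendant of $v$, since otherwise its least common ancestor with $v$ would be a chosen node strictly between $u$ and $v$. So the value does not occur before $v$ in the list, and the list is a certificate. ∎

*Proof of Theorem 6.1.* Certificates have size polynomial in $n$, whatever $w$ is. Computing the rules and the roots, and checking a certificate together with a match of $Q$, takes time $n^{O(w)}$. For fixed $w$, guessing them gives membership in NP. In general, trying all of them gives membership in EXPTIME.

NP-hardness needs neither constraints nor bounds. Take a unary relation $U$ with an input-free method, and an edge relation with a method in which both positions are inputs. Let $Q$ be Boolean, with $D$ the disjoint union of an undirected graph $G$ and a triangle whose vertices are in $U$. Then $V$ is this triangle, so $Q$ is answerable exactly when $G$ is 3-colourable.

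For EXPTIME-hardness we quote the same result as [AB22]: under IDs and without bounds, it is EXPTIME-hard to decide whether any two models with the same retrievable facts agree on $Q$ [BBB13]. This property is equivalent to answerability. Indeed, two such models that disagree give a counterexample. Conversely, given a counterexample $(I,J,A)$, rename $J$ so that it shares only $\mathrm{Adom}(A)$ with $I$. Then $I\cup J$ and $J$ are two such models that disagree. ∎

## 7. Simplifying Result Bounds under Expressive Constraints

Beyond basic constraints, an arbitrary matching tuple can be more useful than its determined part.

**Example 7.1.** Take the ID $R(x,y)\to\exists z\,S(x,y,z)$ and the FD $\{1\}\to3$ on $S$. There is an input-free method on a unary relation $U$, a method on $R$ with input position 1, and a method on $S$ with input positions 1 and 2. Only the method on $R$ is bounded.

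Calling the three methods in turn answers $Q(z)=\exists xy\;U(x)\wedge R(x,y)\wedge S(x,y,z)$, because $z$ does not depend on which $y$ is returned. But the constraints do not imply $\{1\}\to2$ on $R$. So on the model $\{U(a),R(a,b),S(a,b,c)\}$, the FD simplification can only retrieve the value $a$, and $Q$ is not answerable in it.

The *choice simplification* sets every bound to 1.

**Theorem 7.2.** *Let $\Sigma$ consist of TGDs and EGDs, or of equality-free FO sentences. Then a CQ is answerable if and only if it is answerable in the choice simplification.*

*Proof.* We use Theorem 4.1. A counterexample for the original bounds is also one for bound 1. Conversely, let $(I,J,A)$ be a counterexample for bound 1, with $\vec a\in Q(I)\setminus Q(J)$.

*TGDs and EGDs.* Let $\hat I$ have as values the eventually constant sequences of values of $I$. A fact holds in $\hat I$ when it holds in $I$ at every coordinate. Thus an $R$-fact of $\hat I$ is an eventually constant sequence of $R$-facts of $I$. We write $\lim$ for the eventual value of a sequence.

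The instance $\hat I$ is a model. EGDs are checked coordinate by coordinate. For a TGD, choose witnesses coordinate by coordinate, using the same witness whenever the match of the body is the same. The tuple $\hat a$ of constant sequences given by $\vec a$ is in $Q(\hat I)$.

Let $\hat A$ consist of the facts of $\hat I$ whose limit is in $A$. We claim that it is access-valid for the original bounds. Take an access with binding $b$ in $\mathrm{Adom}(\hat A)$ that has some matching fact $H$. Then $\lim b$ lies in $\mathrm{Adom}(A)$. Let $M$ be the set of facts of $I$ matching $\lim b$.

If $M\subseteq A$, all facts matching $b$ are in $\hat A$. Otherwise the method is bounded, and $M$ contains some $F\in A$ and some $G\notin A$. Fix a coordinate from which $b$ is constant, and replace the tail of $H$ from there by
$$G,\dots,G,F,F,F,\dots$$
Varying the number of $G$'s gives infinitely many facts of $\hat A$ that match $b$. This proves the claim.

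Finally, let $\hat J$ be the direct product $J\times\hat I$, which is again a model, coordinate by coordinate. The injection $s\mapsto(\lim s,s)$ sends $\hat A$ into $\hat J$. The image of $\hat a$ is not in $Q(\hat J)$, since projecting would give $\vec a\in Q(J)$. After identifying $s$ with $(\lim s,s)$, the triple $(\hat I,\hat J,\hat A)$ is a counterexample.

*Equality-free FO.* In $I$, $J$ and $A$, replace each value by infinitely many clones, and each fact by all its cloned versions. By induction on formulas, a tuple of clones satisfies the same equality-free formulas as the original tuple. So we obtain two models that are still separated by $Q$. For access-validity, take an access and let $M$ be the set of facts of $I$ matching the uncloned binding. If $M\subseteq A$, all matching facts are clones of facts of $A$. Otherwise the method is bounded and $M$ contains some $F\in A$ and some $G\notin A$. The method then has a non-input position, so infinitely many clones of $F$ match. ∎

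## 8. Complexity using Choice Simplification

The last two rows of Table 1 now follow from standard results, as they do in [AB22]. Satisfiability of guarded negation first-order logic (GNFO), with constants, is in 2EXPTIME [BCS15]. This gives the same bound for CQ containment under frontier-guarded TGDs, which is 2EXPTIME-hard already for Boolean CQs and guarded TGDs [CGK13].

**Theorem 8.1.** *Answerability with result bounds under frontier-guarded TGDs is 2EXPTIME-complete.*

*Proof.* By Theorem 7.2, we may assume that all bounds are 1. Take a primed copy of the signature and a new unary relation $\mathit{acc}$. Let $\Gamma$ consist of $\Sigma$, its primed copy, and, for each method $m$ on $R$, the guarded TGD
$$R(\vec x)\wedge\bigwedge_{i\in\mathrm{In}(m)}\mathit{acc}(x_i)\;\to\;\exists\vec z\;\Big(R(\vec y)\wedge R'(\vec y)\wedge\bigwedge_i\mathit{acc}(y_i)\Big).$$
Here $\vec y=\vec x$ if $m$ is unbounded. Otherwise $\vec y$ is $\vec x$ with its non-input variables replaced by $\vec z$.

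A counterexample $(I,J,A)$ gives an instance satisfying $\Gamma$ in which $Q$ is not contained in its primed copy $Q'$: prime $J$, and let $\mathit{acc}$ be $\mathrm{Adom}(A)$. Conversely, such an instance gives a counterexample, where $A$ is the set of facts common to both copies whose values all satisfy $\mathit{acc}$. So $Q$ is answerable exactly when it is contained in $Q'$ under $\Gamma$.

For hardness, take Boolean CQs $Q_1,Q_2$ and guarded TGDs $\Sigma$. Add a new unary relation $U$, the TGD $U(x)\to Q_1$, and a single method, which is on $U$, input-free and unbounded. Let $Q=Q_2\wedge\exists x\,U(x)$. If $Q_1$ is contained in $Q_2$ under $\Sigma$, then $Q$ is equivalent to $\exists x\,U(x)$, which is answerable. Otherwise we get a counterexample: $I$ has all facts over one value $a$, the set $A$ is $\{U(a)\}$, and $J$ is $A$ together with an instance satisfying $\Sigma\wedge Q_1\wedge\neg Q_2$. ∎

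**Proposition 8.2.** *Answerability under equality-free FO constraints is undecidable.*

*Proof.* Satisfiability of such constraints $\Sigma$ is undecidable. Relativize their quantifiers to the values in their own relations, add a new unary relation $U$, and provide no methods. Then $\exists x\,U(x)$ is answerable exactly when $\Sigma$ is unsatisfiable. ∎

Together with Appendix A, which covers UIDs combined with empty determinants, this completes the proof of Theorem 1.3.

## 9. Summary and Conclusion

We have reproved the classification of [AB22]. The simplification results and the NP and EXPTIME upper bounds use no outside result except compactness. The main step is Lemma 6.2(b), which shows that labels computed from the top down never have to be revised.

**Limitations.** Like Theorem 1.3, our results concern monotone plans that must be correct on finite and infinite instances. We have not treated finite instances alone, nor the plans with difference studied in the appendix of [AB22]. When UIDs are combined with empty determinants, we obtain the 2EXPTIME bound of Table 1 but not the improvement to NP.

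## Appendix A. FDs with an Empty Determinant

Lemma 3.1 fails when UIDs are combined with an FD $\emptyset\to j$. The argument of [AB22] for UIDs and FDs relies on the same property of the chase. Their definitions allow such FDs, however, so we cover this case here.

**Proposition A.1.** *Answerability with result bounds under UIDs and arbitrary FDs is in 2EXPTIME.*

*Proof.* By Theorem 7.2, we may assume that all bounds are 1. Let $Z$ be the least set of positions that is closed under the FDs and contains $i$ whenever it contains $\delta(i)$ for a UID $\delta$. In a model, each position of $Z$ holds at most one value. For a bounded method $m$, let $\mathrm{Out}(m)$ now be the closure under the FDs of $\mathrm{In}(m)$ together with the positions of $Z$ in its relation. In a model, the facts matching an access agree on this set.

Enumerate, up to renaming, the exponentially many ways to choose an image $g(D)$ that satisfies the FDs and to prescribe two values for each position of $Z$, one for $I$ and one for $J$. Call all these values *named*. For each choice, ask whether there are instances $I\supseteq g(D)$, $J$ and $A\subseteq I\cap J$ such that:

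(a) $I$ and $J$ satisfy the UIDs, and hold only their prescribed values on $Z$;

(b) for each method $m$ and each fact $F\in I$ of its relation with $F[\mathrm{In}(m)]\subseteq\mathrm{Adom}(A)$, some fact of that relation in $A$ agrees with $F$ on $\mathrm{Out}(m)$;

(c) $g(\vec x)\notin Q(J)$.

With the named values as distinct constants, this is a GNFO satisfiability problem of polynomial size, so all these questions can be decided in 2EXPTIME. Every counterexample gives a solution for some choice.

Conversely, we turn a solution into a counterexample. Start with $I^*=g(D)$ and $A^*=\emptyset$. In a fair order, repair violations of (b) by adding a copy of $F$ to both instances, and repair the UIDs in $I^*$ by chase steps. In these steps, positions of $Z$ that would receive a fresh value receive their prescribed value instead. Then obtain $J^*$ from $A^*$ by such chase steps, using the values prescribed for $J$.

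Following witnesses, and using (b) for the copies, gives one map that fixes the named values and sends $I^*,J^*,A^*$ homomorphically into $I,J,A$. Hence $g(\vec x)\notin Q(J^*)$. Positions of $Z$ only ever receive named values, so this map also shows that they receive the prescribed ones.

A fact added by a chase step therefore agrees with each earlier fact of its relation exactly on the positions in $Z$. As $Z$ is closed under the FDs, such a step violates no FD. Copies violate none either, by the proof of Lemma 5.1. So $I^*$ and $J^*$ are models, and (b) makes $A^*$ access-valid in $I^*$ for bound 1. ∎
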